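# MICROSCOPE and Eöt-Wash: constraints on light scalars that hold for every baryon–lepton charge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Limits on a light field from tests of the weak equivalence principle assume a particular charge, and they fail when the attractor is neutral. We show that the Earth acts as two different attractors: its core supplies 33% of the field measured by MICROSCOPE but 55% of the horizontal field measured by a torsion balance. This yields a sum rule for the strength of a force coupled to any combination of baryon and lepton numbers, carried by any number of fields. For a layered Earth and ranges well above its radius, published data give $\sum\alpha=(-1.9\pm3.9)\times10^{-10}$. Between $10^{-16}$ and $9\times10^{-14}$ eV, the charge-independent limit improves by a factor of 90 to 300. A factor of 40 to 150 remains if we allow randomly oriented chemical anomalies of arbitrary size. A second sum rule bounds a massless dilaton by $|d_e|<2.6\times10^{-3}$ and $|d_{\hat m}-d_g|<1.8\times10^{-4}$ whatever its universal coupling $d_g$, a gain of about 15 on $d_e$.

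---

A light scalar with non-universal couplings produces a fifth force that violates the weak equivalence principle (WEP). Bergé *et al.* [1] used the first MICROSCOPE data to constrain such a force for the charges $B$ and $B-L$, and for a dilaton. The mission has since reached [2]

$$\eta({\rm Ti,Pt})=[-1.5\pm2.3\,({\rm stat})\pm1.5\,({\rm syst})]\times10^{-15}.\tag{1}$$

Fayet [3] derived the corresponding limits as functions of the range. For a long-range scalar they amount to $\alpha<6\times10^{-12}$ for $B$ and $\alpha<2.3\times10^{-13}$ for $B-L$.

These limits do not bound a field whose charge is unknown. The signal is proportional to the charge of the attractor, which vanishes for some combination of $B$ and $L$. The usual remedy is to use the Sun as a second attractor [4–6], but its field does not reach us for masses above $10^{-16}$ eV. Liu and Tang [7] drew attention to this gap. They used GW170817 to bound the neutron coupling of an Earth-neutral vector by about $10^{-19}$, or $|\alpha|\lesssim0.1$. The uranium attractor of Smith *et al.* [8] does much better: it gives $|\alpha|<2.9\times10^{-7}$, as we compute below. This is the strongest earlier WEP bound we know of in the gap, and we take it as our benchmark.

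This letter narrows the gap by combining Eq. (1) with the Eöt-Wash differential accelerations toward the north and west [4,9]. In units of $10^{-15}\,{\rm m\,s^{-2}}$, these are

$$\begin{aligned}\Delta a_N({\rm Be,Ti})&=0.6\pm3.1,&\Delta a_W({\rm Be,Ti})&=-2.5\pm3.5,\\ \Delta a_N({\rm Be,Al})&=-1.2\pm2.2,&\Delta a_W({\rm Be,Al})&=0.2\pm2.4.\end{aligned}\tag{2}$$

The Eöt-Wash group has long modeled its source as a layered ellipsoid [9,10]. What we add is that this source differs chemically from MICROSCOPE's, and that the difference determines all the couplings.

Errors are $1\sigma$ and are treated as independent. Our 95% bounds are $|\text{central value}|+1.96\sigma$ unless stated otherwise.

*Scalar fifth force.* Consider fields labeled by $n$, with a common range $\lambda=\hbar/m_\phi c$. Two bodies interact through

$$V_{ij}=-\frac{Gm_im_j}{r}\Big[1+\sum_n\alpha_n\Big(\frac{q_n}{\mu}\Big)_i\Big(\frac{q_n}{\mu}\Big)_j e^{-r/\lambda}\Big],\tag{3}$$

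where $\mu$ is the mass in atomic units. Scalars have $\alpha_n>0$, and vectors are included by taking $\alpha_n<0$. Following Ref. [11], we write

$$q_n=B\cos\theta_n+I\sin\theta_n,\qquad I=B-2L.\tag{4}$$

The two cases of Ref. [1] are $\theta=0$ and, up to normalization, $\theta=\pi/4$.

Define $\mathbf Q=(B/\mu,\,I/\mu)$ and $\mathbf e_n=(\cos\theta_n,\sin\theta_n)$. The coefficient of the exponential in Eq. (3) is then $\mathbf Q_i^TC\,\mathbf Q_j$, with

$$C=\sum_n\alpha_n\mathbf e_n\mathbf e_n^T,\qquad {\rm tr}\,C=\sum_n\alpha_n\equiv\alpha_{\rm tot}.\tag{5}$$

The trace does not depend on the angles. For fields of the same spin, it bounds every $|\alpha_n|$.

**Table I.** Charges. Test-body values of $B/\mu$ and $I/\mu$ follow Refs. [1,4]. The other entries are explained in the Supplemental Material.

| Material | $B/\mu$ | $I/\mu$ | $10^3Q_{\hat m}$ | $10^3Q_e$ |
|---|---|---|---|---|
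| Pt/Rh | 1.00026 | 0.19310 | 85.18 | 4.185 |
| Ti/Al/V | 1.00105 | 0.07983 | 82.56 | 2.251 |
| Be | 0.99865 | 0.11096 | 75.26 | 0.717 |
| Al | 1.00068 | 0.03706 | 80.76 | 1.739 |
| Ti | 1.00107 | 0.08186 | 82.67 | 2.283 |
| Pt | 1.00015 | 0.20049 | 85.26 | 4.275 |
| Cu | 1.0011 | 0.0884 | 83.47 | 2.699 |
| Pb | 1.0001 | 0.2087 | 85.30 | 4.355 |
| U | 0.9998 | 0.2268 | 85.35 | 4.547 |
| Mantle | 1.0006 | 0.0094 | 79.90 | 1.661 |
| Core | 1.0011 | 0.0627 | 82.97 | 2.541 |
| Sun | not used | not used | 55.28 | 0.640 |

*Two attractors in one Earth.* MICROSCOPE responds to the radial pull of the Earth. A torsion balance responds to the small component perpendicular to its fiber.

For each layer of the Earth, this horizontal component has two parts. The monopole pulls toward the pole, because the plumb line misses the center of the Earth. The equatorial bulge pulls toward the equator. The two largely cancel for the mantle, but much less for the core, which is smaller and rounder. The core is therefore over-represented in the horizontal field.

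Let $\boldsymbol\Delta_1,\boldsymbol\Delta_2,\boldsymbol\Delta_3$ be the differences of $\mathbf Q$ for the MICROSCOPE Ti–Pt alloys, for Be–Ti and for Be–Al. In the Supplemental Material we derive

$$\begin{aligned}y_1&\equiv\eta({\rm Ti,Pt})/F=\boldsymbol\Delta_1^TC\,\mathbf Q_v,\\ y_2&\equiv\Delta a_N({\rm Be,Ti})/H=\boldsymbol\Delta_2^TC\,\mathbf Q_h,\\ y_3&\equiv\Delta a_N({\rm Be,Al})/H=\boldsymbol\Delta_3^TC\,\mathbf Q_h.\end{aligned}\tag{6}$$

Here $F$ is the Yukawa attenuation in orbit, and $H$ is the horizontal Yukawa field of an Earth of unit charge. The vertical and horizontal source charges are

$$\mathbf Q_{v,h}=\mathbf Q_{\rm mantle}+s_{v,h}\,(\mathbf Q_{\rm core}-\mathbf Q_{\rm mantle}).\tag{7}$$

At long range the core shares are $s_v=0.325$ and $s_h=0.551$. Table II gives them at other ranges.

To 0.1% we may write $\mathbf Q_{v,h}=(1,i_{v,h})$. The two sources then differ by

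$$k\equiv i_h-i_v=0.0533\,(s_h-s_v).\tag{8}$$

Since $k\neq0$, no charge of the form (4) makes both of them neutral.

**Table II.** Source parameters and constraints. The last four rows are in units of $10^{-10}$.

| $R_E/\lambda$ | 0 | 1 | 2 | 3 |
|---|---|---|---|---|
| $m_\phi$ ($10^{-14}$ eV) | 0 | 3.1 | 6.2 | 9.3 |
| $F$ | 1 | 0.755 | 0.483 | 0.312 |
| $H$ (mm s$^{-2}$) | 16.71 | 11.47 | 6.19 | 3.29 |
| $s_v$ | 0.325 | 0.308 | 0.264 | 0.209 |
| $s_h$ | 0.551 | 0.593 | 0.637 | 0.650 |
| $k$ | 0.0120 | 0.0152 | 0.0198 | 0.0235 |
| $\alpha_{\rm tot}$, Eq. (12) | $-1.9\pm3.9$ | $-2.3\pm4.8$ | $-3.5\pm7.5$ | $-5.9\pm12.9$ |
| 95% bound, layered Earth | 9.5 | 12 | 18 | 31 |
| West component $Y_W$ | 2.7 | 3.4 | 5.4 | 9.4 |
| 95% bound with anomalies, Eq. (15) | 19 | 24 | 38 | 64 |

*Arbitrary baryonic/leptonic charges.* Equations (6) are three linear equations for the three entries of $C$. Table I gives

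$$\boldsymbol\Delta_1=(0.00079,-0.11327),\quad\boldsymbol\Delta_2=(-0.00242,\,0.02910),\quad\boldsymbol\Delta_3=(-0.00203,\,0.07390).$$

The two torsion-balance equations determine $\mathbf u=C\,\mathbf Q_h$:

$$u_B=-617\,y_2+243\,y_3,\qquad u_I=-16.95\,y_2+20.21\,y_3.\tag{9}$$

Because $C\,\mathbf Q_v=\mathbf u-k\,(C_{BI},C_{II})$, the MICROSCOPE equation becomes

$$y_1-1.433\,y_2+2.097\,y_3=k\,(0.11327\,C_{II}-0.00079\,C_{BI}).\tag{10}$$

The definition of $\mathbf u$ supplies the remaining relations,

$$C_{BI}=u_I-i_hC_{II},\qquad C_{BB}=u_B-i_hC_{BI}.\tag{11}$$

We solve for the trace and drop terms that change its coefficients by less than 0.3%. The result is the sum rule

$$\boxed{\ \alpha_{\rm tot}=\frac{8.83\,y_1-12.65\,y_2+18.51\,y_3}{k}-617\,y_2+243\,y_3\ }\tag{12}$$

It holds for all angles $\theta_n$ and any number of fields. For $\lambda\gg R_E$, the data (1) and (2) give

$$\alpha_{\rm tot}=(-1.9\pm3.9)\times10^{-10},\qquad|\alpha_{\rm tot}|<9.5\times10^{-10}.\tag{13}$$

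Scalars with different ranges obey the same bound to within 3%, provided every range exceeds $20R_E$ (see the Supplemental Material).

Scalars and vectors can cancel in the trace, but their net force is still bounded, because Eqs. (9)–(11) fix the whole matrix:

$$C_{BB}=(-0.4\pm1.2)\times10^{-10},\quad C_{BI}=(4\pm7)\times10^{-12},\quad C_{II}=(-1.5\pm2.8)\times10^{-10}.$$

To compare with earlier work, take one field with $\mathbf e\propto(-i_v,1)$, so that the Earth is neutral. At long range $i_v=0.0267$. MICROSCOPE is blind to this field, and so is any analysis that assigns a single charge to the Earth. The uranium experiment measured $\eta({\rm Cu,Pb})=(1.1\pm3.0)\times10^{-9}$ [8], while Table I predicts $\eta=-0.120\times0.200\,\alpha$. This gives the benchmark $|\alpha|<2.9\times10^{-7}$. Our charge-independent bound is 300 times stronger at long range and 90 times stronger at $9\times10^{-14}$ eV.

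For this particular field, Eq. (6) reduces to $\Delta a_N({\rm Be,Al})=0.074\,kH\alpha$, which gives a still tighter limit:

$$|\alpha|<3.7\times10^{-10}\ \ (\lambda\gg R_E),\qquad|\alpha|<6.1\times10^{-10}\ \ (\lambda=R_E/2).\tag{14}$$

Its neutron coupling is about $2.7\times10^{-19}\sqrt{|\alpha|}$, and is therefore below $7\times10^{-24}$. This covers the window $3\times10^{-16}$ to $5\times10^{-14}$ eV, where Ref. [7] obtained $10^{-19}$ and the uranium data give $1.5\times10^{-22}$.

*Dependence on the Earth model.* The composition of the Earth enters Eq. (12) only through the core–mantle contrast in $k$. The iron and silica model of Ref. [1] has a contrast of 0.068 instead of 0.0533, and would strengthen our bounds. One percent of hydrogen in the core would lower $k$ by 20%. A 10% error in the flattening of the core would change $k$ by 3%.

Lateral variations matter more. At long range, the horizontal field of the Earth-neutral charge is $kH=2\times10^{-4}\,{\rm m\,s^{-2}}$. The oceans, or a 1% iron excess in 2% of the Earth's mass, can produce comparable fields. An accidental cancellation is therefore possible. However, it must occur in both horizontal components, and this allows a quantitative statement.

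Let $Y_N$ be the right-hand side of Eq. (12). Let $Y_W$ be the same expression evaluated with the west data and $y_1=0$. Then

$$\mathbf Y=\alpha_{\rm tot}\hat{\mathbf N}+\boldsymbol\xi+\text{noise},$$

where $\hat{\mathbf N}$ points north and $\boldsymbol\xi$ is the contribution of the anomalies. We model $\boldsymbol\xi$ as a random vector whose density is a non-increasing function of $|\boldsymbol\xi|$. Its scale is arbitrary and may depend on the couplings. Under this assumption, the Supplemental Material proves that

$$|\alpha_{\rm tot}|<5.8\,|\mathbf Y|\tag{15}$$

holds with at least 95% confidence. At long range this gives $1.9\times10^{-9}$, only twice the layered-Earth bound.

*Dilaton models.* We now take a massless dilaton and keep the two dominant charges, as in Ref. [1]. Its coupling to a body $A$ is [12]

$$\alpha_A=d_g+\mathbf d\cdot\mathbf q_A,\qquad\mathbf d=(\delta,d_e),\qquad\mathbf q=(Q_{\hat m},Q_e),\tag{16}$$

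with $\delta=d_{\hat m}-d_g$. An attractor $S$ produces $\eta(A,B)=(\alpha_A-\alpha_B)\alpha_S$.

The parameters $D_{\hat m}$ and $D_e$ constrained in Refs. [1,4] are products of $\mathbf d$ with the attractor's coupling, so they do not bound $\mathbf d$ itself. Adding the Sun is not enough. On the line $\delta=-0.051\,d_e$, $d_g=0.0022\,d_e$, both the Sun and the bulk Earth are neutral. There the uranium experiment sees $\eta({\rm Cu,Pb})=-3.7\times10^{-6}d_e^2$, which allows $|d_e|$ up to about $0.04$.

The horizontal Earth supplies a third attractor. We use four measurements:

- $\eta_1$ is the MICROSCOPE result, Eq. (1).
- $\eta_2=y_2=(0.36\pm1.85)\times10^{-13}$ is Be–Ti toward the Earth.
- $\eta_3=(1.12\pm1.03)\times10^{-13}$ is Be–Al toward the Sun, from $\Delta a=0.66\pm0.61\ {\rm fm\,s^{-2}}$ [5].
- $\eta_4=(-3\pm9)\times10^{-13}$ is Al–Pt toward the Sun [6]. We conservatively read this error as $1\sigma$.

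In units of $10^{-3}$, Table I and the analog of Eq. (7) give

$$\begin{aligned}\mathbf P&=\mathbf q_{\rm Pt/Rh}-\mathbf q_{\rm Ti/Al/V}=(2.62,\,1.934),&\boldsymbol\Sigma_v&=\mathbf q_v-\mathbf q_\odot=(25.62,\,1.307),\\ \mathbf T&=\mathbf q_{\rm Ti}-\mathbf q_{\rm Be}=(7.41,\,1.566),&\boldsymbol\Sigma_h&=\mathbf q_h-\mathbf q_\odot=(26.31,\,1.506).\end{aligned}$$

They also give

$$\mathbf T-\tfrac23\mathbf P=1.403\,(\mathbf q_{\rm Al}-\mathbf q_{\rm Be})-0.456\,(\mathbf q_{\rm Pt}-\mathbf q_{\rm Al}).$$

Now form the combination $W=\tfrac23\eta_1-\eta_2+1.403\,\eta_3-0.456\,\eta_4$. It equals

$$W=(\mathbf T\cdot\mathbf d)(\alpha_h-\alpha_\odot)-\tfrac23(\mathbf P\cdot\mathbf d)(\alpha_v-\alpha_\odot).\tag{17}$$

Since $\alpha_{v,h}-\alpha_\odot=\boldsymbol\Sigma_{v,h}\cdot\mathbf d$, the universal coupling $d_g$ drops out. Expanding gives

$$10^6\,W=150.2\,\delta^2+17.04\,\delta\,d_e+0.673\,d_e^2=150.2\,(\delta+0.0567\,d_e)^2+0.19\,d_e^2.\tag{18}$$

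This form is positive definite. If $s_h$ were equal to $s_v$, Eq. (17) would factorize and vanish along a line.

The measured $W$ has an error of $4.7\times10^{-13}$. Its central value is at most $3.3\times10^{-13}$ in magnitude, whatever the sign conventions of the four experiments. Hence $W<1.3\times10^{-12}$, and the extremes of this ellipse are

$$|d_e|<2.6\times10^{-3},\qquad|d_{\hat m}-d_g|<1.8\times10^{-4}\qquad\text{for every }d_g.\tag{19}$$

Several massless dilatons contribute additively to $W$, so Eq. (19) also bounds the root sum of squares of their couplings. This result assumes the layered Earth. It also inherits the uncertainty of the nuclear charges, estimated at 30% in Ref. [12].

*Conclusion.* MICROSCOPE and a ground-based torsion balance probe chemically different averages of the same planet. Together they determine the full coupling matrix of a force acting on baryon and lepton numbers. Between $10^{-16}$ and $9\times10^{-14}$ eV, this improves the charge-independent limit by about two orders of magnitude, and the limit cannot be evaded by cancellations among scalars of the same range. With solar data added, it bounds the dilaton couplings themselves instead of their products with an unknown source coupling.

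We do not improve the limits of Ref. [3] for a single field known to couple to $B$ or to $B-L$. Nor do we treat ranges below about 2000 km, where the field of the core fades and regional geology takes over.

The error in Eq. (12) comes almost entirely from the torsion balance, since MICROSCOPE contributes only $2\times10^{-12}$. Better Earth-fixed torsion-balance data would therefore improve these bounds in proportion, without a new space mission. A measurement at a second site would test the assumption made about lateral anomalies.

---

## Supplemental Material

*Field of a spheroid.* Define

$$\Phi(x)=\frac{3(x\cosh x-\sinh x)}{x^3},\qquad\Psi(x)=\frac{15[(x^2+3)\sinh x-3x\cosh x]}{x^5},$$

$$K_1(x)=(1+x)e^{-x},\qquad K_2(x)=(1+x+x^2/3)e^{-x}.$$

All four functions tend to 1 as $x\to0$. In the standard multipole expansion of $e^{-|\mathbf r-\mathbf r'|/\lambda}/|\mathbf r-\mathbf r'|$ for $r>r'$, the $\ell=0$ and $\ell=2$ terms are

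$$\frac{\sinh(r'/\lambda)}{r'/\lambda}\,\frac{e^{-r/\lambda}}{r}\qquad\text{and}\qquad\frac{r'^2}{r^3}\,\Psi(r'/\lambda)\,K_2(r/\lambda)\,P_2(\hat{\mathbf r}\cdot\hat{\mathbf r}').\tag{S1}$$

Consider a homogeneous spheroid of mass $M$, density $\rho$, mean radius $b$ and flattening $\epsilon$. To first order in $\epsilon$, it is a sphere plus a surface density $-\frac23\rho\epsilon b\,P_2(\sin\varphi)$, where $\varphi$ is the latitude. Integrating (S1) gives the exterior potential, with acceleration $+\nabla U$:

$$U=GM\Big[\Phi(b/\lambda)\frac{e^{-r/\lambda}}{r}-\frac25\,\epsilon\,\frac{b^2}{r^3}\,\Psi(b/\lambda)K_2(r/\lambda)P_2(\sin\varphi)\Big].\tag{S2}$$

The fiber of the balance is normal to the Earth's surface, whose flattening is $\epsilon_1$. The inward radial unit vector therefore has a northward component $\epsilon_1\sin2\varphi$. We project the monopole force on this direction and add $r^{-1}\partial_\varphi U$, using $\partial_\varphi P_2=\frac32\sin2\varphi$. With $x=R_E/\lambda$ and $\sigma=b/R_E$, the northward field at the surface is

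$$a_N=\frac{GM}{R_E^2}\,\epsilon_1\sin2\varphi\;h,\qquad h=\Phi(\sigma x)K_1(x)-\frac35\frac{\epsilon}{\epsilon_1}\sigma^2\,\Psi(\sigma x)K_2(x).\tag{S3}$$

The westward field vanishes by symmetry.

*Earth model.* We superpose three homogeneous spheroids, bounded by the surface, the top of the lower mantle and the top of the core:

| $a$ | Radius (km) | Flattening $\epsilon_a$ | Mass fraction $w_a$ |
|---|---|---|---|
| 1 | 6371 | $3.353\times10^{-3}$ | 0.646 |
| 2 | 5701 | $3.13\times10^{-3}$ | 0.174 |
| 3 | 3480 | $2.547\times10^{-3}$ | 0.180 |

The weights reproduce the mean densities of the three regions [13], and the two interior flattenings are the hydrostatic values. The core is all the matter inside the third surface. Its mass fraction is $w_1\sigma_3^3+w_2(\sigma_3/\sigma_2)^3+w_3=0.325$.

We assign $\mathbf Q_{\rm mantle}$ to the whole Earth and the excess $\mathbf Q_{\rm core}-\mathbf Q_{\rm mantle}$ to the core. Superposing the fields (S2) and (S3) gives Eqs. (6) and (7), with $\Phi_a=\Phi(\sigma_ax)$ and

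$$F=K_1(r/\lambda)\sum_aw_a\Phi_a,\qquad s_v=\frac{0.325\,\Phi_3}{\sum_aw_a\Phi_a},\tag{S4}$$

$$H=\frac{GM_E}{R_E^2}\,\epsilon_1\sin2\varphi\sum_aw_ah_a,\qquad s_h=\frac{0.325\,h_3}{\sum_aw_ah_a}.\tag{S5}$$

Equation (S4) includes the mass weighting that Ref. [7] added to the formula of Ref. [1]. Flattening corrects it only at relative order $10^{-3}$.

The orbit has $r=1.111R_E$. At $\varphi=47.7^\circ$, the prefactor in $H$ is $32.78\ {\rm mm\,s^{-2}}$. Table II follows from these values:

| $x$ | $\Phi_1$ | $\Phi_2$ | $\Phi_3$ | $h_1$ | $h_2$ | $h_3$ |
|---|---|---|---|---|---|---|
| 0 | 1 | 1 | 1 | 0.4000 | 0.5515 | 0.8640 |
| 1 | 1.1036 | 1.0824 | 1.0302 | 0.2592 | 0.3889 | 0.6387 |
| 2 | 1.4616 | 1.3592 | 1.1245 | 0.1291 | 0.2230 | 0.3698 |
| 3 | 2.2428 | 1.9330 | 1.2956 | 0.0645 | 0.1302 | 0.2008 |

Two quantities that were not fitted check the model. It gives $J_2=\frac25\sum_aw_a\epsilon_a\sigma_a^2=1.096\times10^{-3}$, against the observed $1.083\times10^{-3}$. It also gives $H=16.7\ {\rm mm\,s^{-2}}$ at $x=0$, against the $16.8\ {\rm mm\,s^{-2}}$ required to balance the centrifugal force [4].

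*Unequal ranges.* Suppose we apply Eq. (12) with its $x=0$ coefficients to a field with small but nonzero $x$. Expanding (S4) and (S5) gives $F\simeq1-0.53x^2$ and $H/H(0)\simeq1-0.72x^2$. The main change in that field's contribution is

$$83\,[H/H(0)-F]\,\alpha\sin\theta\cos\theta,$$

and the other changes total less than $x^2|\alpha|$. Each $\alpha_n$ thus enters with a weight that differs from 1 by at most about $9x_n^2$. This is below 3% for $\lambda_n>20R_E$.

*Charges.* We use the following mass percentages [14], normalized to unit sum:

- Mantle: O 44, Mg 22.8, Si 21, Fe 6.26, Ca 2.53, Al 2.35.
- Core: Fe 85, Si 6.4, Ni 5.2, S 1.9, Cr 0.9, H 0.06.

For the bulk Sun we adopt H 68, He 30 and O 2. The MICROSCOPE alloys are Pt/Rh 90/10 and Ti/Al/V 90/6/4 [2].

The dilaton charges are [12]

$$Q_{\hat m}=\frac A\mu\Big[0.093-\frac{0.036}{A^{1/3}}-0.020\frac{(A-2Z)^2}{A^2}-1.4\times10^{-4}\frac{Z(Z-1)}{A^{4/3}}\Big],$$

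$$Q_e=\frac A\mu\Big[-1.4+8.2\frac ZA+7.7\frac{Z(Z-1)}{A^{4/3}}\Big]\times10^{-4}.$$

Hydrogen has no nuclear binding, so for it we use the nucleon value $Q_{\hat m}=0.048$. Using the formula's value of 0.037 instead would change the coefficient 0.19 in Eq. (18) to 0.20.

With natural isotopic abundances, the elements not listed in Table I have:

| | H | He | O | Mg | Si | S | Ca | Cr | Fe | Ni |
|---|---|---|---|---|---|---|---|---|---|---|
| $I/\mu$ | −0.992 | 0 | 0.0003 | 0.0132 | 0.0039 | 0.0029 | 0.0029 | 0.0780 | 0.0700 | 0.0470 |
| $10^3Q_{\hat m}$ | 48 | 70.23 | 78.54 | 80.35 | 80.93 | 81.41 | 82.17 | 82.93 | 83.16 | 83.33 |
| $10^3Q_e$ | 0.675 | 0.512 | 1.340 | 1.708 | 1.910 | 2.083 | 2.402 | 2.428 | 2.585 | 2.802 |

*Proof of Eq. (15).* The argument is a two-dimensional version of the confidence intervals built from a single observation of unknown variance [15]. We neglect the effect of the anomalies on $y_1$, which is smaller than their effect on $y_{2,3}$ by a factor of order $H/g\sim10^{-3}$.

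1. The noise on $\mathbf Y$ is Gaussian and independent of $\boldsymbol\xi$. By Eq. (2), its widths satisfy $1\le\sigma_W/\sigma_N\le3.5/3.1<1.13$. Its density is therefore at most 1.13 times that of an isotropic Gaussian of width $\sigma_W$.

2. Let $p$ be the convolution of this isotropic Gaussian with the density of $\boldsymbol\xi$. Both are mixtures of uniform distributions on centered disks. The overlap of two disks does not grow as their centers separate, so $p$ is also a non-increasing function of the radius.

3. Since $p$ integrates to 1, it follows that $\pi z^2p(z)\le1$. The density of $\mathbf Y$ at distance $z$ from $\alpha_{\rm tot}\hat{\mathbf N}$ is thus at most $1.13/(\pi z^2)$.

4. Take $0<t<|\alpha_{\rm tot}|$. Every point of the disk $|\mathbf Y|\le t$ has $z\ge|\alpha_{\rm tot}|-t$. Multiplying the density bound by the area of the disk gives

$${\rm Prob}(|\mathbf Y|\le t)\le\frac{1.13\,t^2}{(|\alpha_{\rm tot}|-t)^2}.\tag{S6}$$

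For $t=|\alpha_{\rm tot}|/5.8$, the right-hand side is $1.13/4.8^2<0.05$. Equation (15) therefore fails with probability below 5%, for any couplings and any scale of the anomalies.
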